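\documentclass[11pt]{article}
\usepackage{amsmath, amsthm}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{definition}{\bf Definition}

\begin{document}
\title{A Short Proof of the Endpoint Criteria for Stochastic Ordering under Relative Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yu (2009) proved that, when the ratio of two densities is log-concave, the behavior of this ratio at the left endpoint
decides the usual stochastic, hazard rate, reversed hazard rate and likelihood ratio orders.  We derive both parts of this
theorem from one pair of inequalities.  The proof has no case distinctions, counts no sign changes, locates no mode, and
needs no smoothness assumption.  It applies equally to discrete distributions.  We also obtain Yu's comparisons for gamma
and negative binomial convolutions directly from the convolution formula, without the Dirichlet moment identities or the
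star order used in the original treatment.
\end{abstract}

\section{Stochastic orders and the endpoint criteria}
Stochastic orders express, in several degrees of strength, that one random variable tends to be smaller than another;
Shaked and Shanthikumar (2007) is the standard reference.  Four of them appear in this note.  Throughout, $X$ and $Y$ have
densities $f$ and $g$ that are positive on a common support.  The support is $(0,\infty)$ in the continuous case, and
$\{0,1,\ldots\}$ or $\{0,\ldots,n\}$, $n\geq 1$, in the discrete case, where integrals are read as sums.  The distribution
functions are $F$ and $G$, and we put
$$\bar F=1-F,\qquad \bar G=1-G,\qquad r=f/g,\qquad l=\log r.$$
The words increasing and decreasing are meant in the weak sense.

\begin{definition}
With all inequalities required at every point of the support, we write
\begin{itemize}
\item
$X\leq_{st} Y$ (usual stochastic order) if $F\geq G$;
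\item
$X\leq_{hr} Y$ (hazard rate order) if $\bar F\leq r\bar G$, which is $f/\bar F\geq g/\bar G$ with denominators cleared;
\item
$X\leq_{rh} Y$ (reversed hazard rate order) if $F\geq rG$, that is, $f/F\leq g/G$;
\item
$X\leq_{lr} Y$ (likelihood ratio order) if $r$ is decreasing.
\end{itemize}
\end{definition}

We shall use two textbook implications, valid for any $f$ and $g$.  First, $\leq_{lr}$ implies $\leq_{rh}$: integrate
$f(u)\geq r(x)g(u)$ over $u\leq x$.  Second, $\leq_{hr}$ implies $\leq_{st}$, because
$\bar F(x)=\exp(-\int_0^x f/\bar F)$, or $\bar F(x)=\prod_{u\leq x}(1+f(u)/\bar F(u))^{-1}$ in the discrete case.  The
converses fail in general, but they hold under the following condition of Whitt (1985).

\begin{definition}
We write $X\leq_{lc} Y$ (relative log-concavity) if $l$ is concave on the support.
\end{definition}

Here is the main theorem of Yu (2009).  Its second part originally assumed that $l$ is continuously differentiable.  We
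omit this assumption and let $l'$ denote the right derivative.  Both limits below exist in $[-\infty,\infty]$ by concavity.

\begin{theorem}
\label{gen}
In the continuous case, suppose $X\leq_{lc} Y$.  Then
\begin{enumerate}
\item
$X\leq_{st} Y\ \Longleftrightarrow\ X\leq_{hr} Y\ \Longleftrightarrow\ \lim_{x\downarrow 0} l(x)\geq 0$;
\item
$X\leq_{rh} Y\ \Longleftrightarrow\ X\leq_{lr} Y\ \Longleftrightarrow\ \lim_{x\downarrow 0} l'(x)\leq 0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $r_0=\lim_{x\downarrow 0} r(x)$.  Call $x$ a {\it rising point} if $r(y)>r(x)$ for some $y>x$.  Since the chord slopes
of $l$ decrease, $r$ is strictly increasing up to any rising point $x$.  Integrating $r_0\leq r(u)<r(x)$ against $g(u)$
over $u<x$ gives
\begin{equation}
\label{key}
r_0\,G(x)\ \leq\ F(x)\ <\ r(x)\,G(x).
\end{equation}

Part 1).  Suppose the hazard rate inequality fails at $x$, so that $\int_x^\infty r(y)g(y)\,{\rm d}y=\bar F(x)>r(x)\bar G(x)$.
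Then $x$ is a rising point, and the left half of (\ref{key}) yields
\begin{equation}
\label{mass}
1=F(x)+\bar F(x)>r_0\,G(x)+r(x)\,\bar G(x)\geq r_0.
\end{equation}
Hence $r_0\geq 1$ implies $X\leq_{hr} Y$, and so $X\leq_{st} Y$.  In turn $X\leq_{st} Y$ implies $r_0\geq 1$, since
otherwise $f<g$, and thus $F<G$, near $0$.

Part 2).  If $X\leq_{rh} Y$, the right half of (\ref{key}) rules out rising points, which means $X\leq_{lr} Y$.  The
converse was noted above.  Finally, $l'$ is decreasing, so $l$ is decreasing exactly when $\lim_{x\downarrow 0} l'(x)\leq 0$.
\end{proof}

The discrete counterpart, which Yu (2009) states without a separate proof, needs nothing more.

\begin{theorem}
\label{discrete}
In the discrete case, suppose $X\leq_{lc} Y$.  Then
\begin{enumerate}
\item
$X\leq_{st} Y\ \Longleftrightarrow\ X\leq_{hr} Y\ \Longleftrightarrow\ r(0)\geq 1$;
\item
$X\leq_{rh} Y\ \Longleftrightarrow\ X\leq_{lr} Y\ \Longleftrightarrow\ r(1)\leq r(0)$.
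\end{enumerate}
\end{theorem}
\begin{proof}
Put $r_0=r(0)$.  At a rising point $x$ we again have $r_0\leq r(u)\leq r(x)$ for $u\leq x$, so a failure of the hazard rate
inequality leads to (\ref{mass}).  As $F(0)\geq G(0)$ says $r_0\geq 1$, Part 1 follows.  For Part 2, the inequality
$F(1)\geq r(1)G(1)$ says $r(1)\leq r(0)$.  By concavity this gives $X\leq_{lr} Y$, which gives $X\leq_{rh} Y$.
\end{proof}

In Part 1, concavity served only to make $r$ increasing up to each rising point.  This remains true when $r$ is unimodal
(first increasing, then decreasing), so the same lines prove Part 1 under that weaker hypothesis.  The unimodal statement
is known.  The use of unimodal density ratios goes back at least to Whitt (1985) and Metzger and R\"uschendorf (1991).
Endpoint criteria appear in Klenke and Mattner (2010) for $\leq_{st}$, and in Belzunce et al.\ (2022) and Derbazi (2026)
for $\leq_{hr}$; these papers also allow unequal supports.

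Let us compare the proofs.  Yu (2009) and Derbazi (2026, Theorem 2.1) reach the hazard rate order in stages.  They
identify the set $\{r\geq 1\}$, deduce $\leq_{st}$ from the sign pattern of $f-g$, and then treat the cases $r(x)\geq 1$
and $r(x)<1$ separately.  The second case requires monotonicity of $r$ on the remaining tail.  Belzunce et al.\ (2022,
Theorem 1), who work with discrete distributions, cut the support at the mode of $r$.  To its right they use the
likelihood ratio order of the conditional laws.  To its left they prove that
$t(x)=\Pr(X\geq x)-r(x)\Pr(Y\geq x)$ is decreasing.  An auxiliary function of this kind also underlies the l'Hospital-type
monotonicity rules of Pinelis (2006).

The argument of Belzunce et al.\ is the closest to ours: in its notation, (\ref{mass}) amounts to $t(0)\geq t(x)>0$.  The
saving comes from looking only at a point where the hazard rate inequality fails.  Such a point is automatically rising,
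so there is a single case, and the identity $F+\bar F=1$ disposes of it.  The strict inequality in (\ref{key}) is the
computation that Yu (2009) performs near $0$ for Part 2.  Here it comes out of the same integration as the inequality
needed for Part 1.

The rest of the note recovers the other theorems of Yu (2009), with the same numbering.  Section 2 writes the criteria for
exponential family mixtures in a convenient form.  Sections 3 and 4 apply this form to gamma and negative binomial
convolutions.

\section{Exponential families versus their mixtures}
Suppose that, on the support,
\begin{equation}
\label{mgf}
g(x)/f(x)=c\,E[e^{xW}]
\end{equation}
for a constant $c\in(0,\infty)$ and a real random variable $W$.  H\"older's inequality makes $m(x)=E[e^{xW}]$ log-convex,
so $X\leq_{lc} Y$.  In the discrete case $r(0)=1/c$ and $r(0)/r(1)=E[e^W]$.  In the continuous case, as $x\downarrow 0$, we
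have $m(x)\to 1$ by dominated convergence and $(m(x)-1)/x\to E[W]\in[-\infty,\infty)$ by monotone convergence.  Thus
$r_0=1/c$, and the convex function $m$ is increasing exactly when $E[W]\geq 0$.  Theorems \ref{gen} and \ref{discrete}
therefore give
\begin{align}
\label{st}
X\leq_{st} Y\ \Longleftrightarrow\ X\leq_{hr} Y\ &\Longleftrightarrow\ c\leq 1;\\
\label{lr}
X\leq_{rh} Y\ \Longleftrightarrow\ X\leq_{lr} Y\ &\Longleftrightarrow\
\begin{cases}
E[W]\geq 0 & \text{(continuous case)},\\
E[e^W]\geq 1 & \text{(discrete case)}.
\end{cases}
\end{align}

{\bf Example 1.}  Let $X$ have density $f(x;\theta)=f_0(x)e^{b(\theta)x}h(\theta)$, and let $Y$ have the mixture density
$g(x)=\int f(x;t)\,{\rm d}\mu(t)$, assumed finite.  The relative log-concavity of this pair was observed by Whitt (1985).
If $H=\int h\,{\rm d}\mu$ is finite, then (\ref{mgf}) holds with
$$c=H/h(\theta),\qquad W=b(\Theta)-b(\theta),$$
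where $\Theta$ has distribution $h\,{\rm d}\mu/H$.  In this setting (\ref{st}) and (\ref{lr}) are the mixture criteria of
Yu (2009, Section 2).  If $H=\infty$, which can happen only in the continuous case, then $r_0=0$ by Fatou's lemma, and none
of the four orders holds.

\section{Sums of independent gamma variables}
Write ${\rm Gam}(\alpha,\beta)$ for the gamma distribution with shape $\alpha>0$ and scale $\beta>0$.  Let $S$ be a sum of
independent ${\rm Gam}(\alpha_i,\beta_i)$ variables, $i=1,\ldots,n$, and let $T\sim{\rm Gam}(\alpha_+,\beta)$, where
$\alpha_+=\sum_i\alpha_i$.  Denote the densities of $T$ and $S$ by $f$ and $g$.  Bon and Paltanea (1999) compared $T$ with
$S$ when every $\alpha_i=1$.  For arbitrary shapes, Yu (2009) represented $S$ as a scale mixture and evaluated two negative
moments of the mixing law, using an identity of Mauldon (1959) and its derivative.  That evaluation is unnecessary if one
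starts from the convolution integral.

Recall that a Dirichlet$(\alpha_1,\ldots,\alpha_n)$ vector $(U_1,\ldots,U_n)$ has density
$\Gamma(\alpha_+)\prod_i u_i^{\alpha_i-1}/\Gamma(\alpha_i)$ with respect to ${\rm d}u_1\cdots{\rm d}u_{n-1}$ on the simplex
$\Delta=\{u: u_i>0,\ \sum_i u_i=1\}$, and that $E[U_i]=\alpha_i/\alpha_+$.  For $n=1$ we take $U_1=1$.

\begin{theorem}
\label{gamma}
For all positive $\alpha_i$, $\beta_i$ and $\beta$,
\begin{enumerate}
\item
$T\leq_{st} S\ \Longleftrightarrow\ T\leq_{hr} S\ \Longleftrightarrow\ \beta^{\alpha_+}\leq\prod_i\beta_i^{\alpha_i}$;
\item
$T\leq_{rh} S\ \Longleftrightarrow\ T\leq_{lr} S\ \Longleftrightarrow\ \alpha_+/\beta\geq\sum_i\alpha_i/\beta_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the convolution integral for $g(x)$, write the $i$th summand as $xu_i$.  This gives
$$g(x)=x^{\alpha_+-1}\int_\Delta\ \prod_{i=1}^n\frac{u_i^{\alpha_i-1}e^{-xu_i/\beta_i}}{\Gamma(\alpha_i)\beta_i^{\alpha_i}}
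\ {\rm d}u_1\cdots{\rm d}u_{n-1}.$$
Dividing by $f(x)=x^{\alpha_+-1}e^{-x/\beta}/(\Gamma(\alpha_+)\beta^{\alpha_+})$, we obtain (\ref{mgf}) with
$$c=\prod_{i=1}^n(\beta/\beta_i)^{\alpha_i},\qquad W=\frac1\beta-\sum_{i=1}^n\frac{U_i}{\beta_i}.$$
Now apply (\ref{st}) and (\ref{lr}).
\end{proof}

The formula for $g$ is classical; see Mathai (1982) for a series form and Levy (2020) for the integral form.

Inequality (\ref{key}) also settles the comparison in the dispersive order, which Yu (2009) obtained through the star
order and a result of Ahmed et al.\ (1986).  We keep the rescaling of $T$ from that argument, but need neither of those
tools.

\begin{definition}
In the continuous case, we write $X\leq_{disp} Y$ (dispersive order) if $G^{-1}-F^{-1}$ is increasing on $(0,1)$.
\end{definition}

\begin{theorem}
\label{disp}
The relations $T\leq_{disp} S$ and $T\leq_{st} S$ are equivalent.
\end{theorem}
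\begin{proof}
Both quantile functions tend to $0$ at $0$, so $T\leq_{disp} S$ gives $F^{-1}\leq G^{-1}$, which is $T\leq_{st} S$.

Conversely, assume $T\leq_{st} S$.  Fix $p\in(0,1)$, and put $x=F^{-1}(p)$, $y=G^{-1}(p)$ and $a=y/x\geq 1$.  The variables
$aT$ and $S$ both have $p$-quantile $y$.  Their density ratio $\rho$ is log-concave, by the preceding proof with $a\beta$ in
place of $\beta$.  If $\rho(y)<1$, then $y$ is a rising point of $\rho$, because both laws give mass $1-p$ to $(y,\infty)$.
Inequality (\ref{key}) would then read $p<\rho(y)p$, which is impossible.  Hence $f(x)/(a\,g(y))=\rho(y)\geq 1$, and so
$f(x)\geq g(y)$.  Since $f$ and $g$ are positive and continuous,
$(G^{-1}-F^{-1})'(p)=1/g(y)-1/f(x)\geq 0$.
\end{proof}

\section{Sums of independent negative binomial variables}
For $k>0$ and $0<p<1$, let ${\rm NB}(k,p)$ have mass function $p^k(k)_x(1-p)^x/x!$, $x=0,1,\ldots$, where
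$(k)_x=\Gamma(k+x)/\Gamma(k)$.  Let $N$ be a sum of independent ${\rm NB}(k_i,p_i)$ variables, $i=1,\ldots,n$, and let
$M\sim{\rm NB}(k_+,p)$, where $k_+=\sum_i k_i$.  Yu (2009) compared $M$ with $N$ by way of Poisson and gamma mixtures.  As
in Section 3, we use the convolution formula instead.

\begin{theorem}
\label{nb}
For all $k_i>0$ and $p_i,p\in(0,1)$,
\begin{enumerate}
\item
$M\leq_{st} N\ \Longleftrightarrow\ M\leq_{hr} N\ \Longleftrightarrow\ p^{k_+}\geq\prod_i p_i^{k_i}$;
\item
$M\leq_{rh} N\ \Longleftrightarrow\ M\leq_{lr} N\ \Longleftrightarrow\ k_+p\geq\sum_i k_ip_i$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $(U_1,\ldots,U_n)$ be Dirichlet$(k_1,\ldots,k_n)$.  For nonnegative integers $x_i$ with sum $x$, a ratio of normalizing
constants gives $E[\prod_i U_i^{x_i}]=\prod_i(k_i)_{x_i}/(k_+)_x$.  By the multinomial theorem,
\begin{align*}
\Pr(N=x)&=\sum_{x_1+\cdots+x_n=x}\ \prod_{i=1}^n p_i^{k_i}\,\frac{(k_i)_{x_i}(1-p_i)^{x_i}}{x_i!}\\
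&=\Bigl(\prod_{i=1}^n p_i^{k_i}\Bigr)\frac{(k_+)_x}{x!}\,E\Bigl[\Bigl(1-\sum_{i=1}^n p_iU_i\Bigr)^x\Bigr].
\end{align*}
Dividing by $\Pr(M=x)$, we obtain (\ref{mgf}) with $c=\prod_i(p_i/p)^{k_i}$ and $e^W=(1-\sum_i p_iU_i)/(1-p)$.  Since
$E[U_i]=k_i/k_+$, the two claims are (\ref{st}) and (\ref{lr}).
\end{proof}

\end{document}
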